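\documentclass[a4paper,11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\NE}{\operatorname{NE}}
\newcommand{\Lo}{\operatorname{Locus}}

\title{Fano conic bundles with disconnected discriminant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f\colon X\to Y$ be a conic bundle on a complex Fano manifold. We give a short proof of Romano's theorem, which states that $\rho_X-\rho_Y\leq 8$ and describes $X$ and $Y$ in terms of $\rho_X-\rho_Y$. We work directly on $Y$ and make no use of the Lefschetz defect. We show that $Y$ has a smooth $\PP^1$-fibration as soon as the discriminant of $f$ is disconnected, and that three connected components force $X$ to be a product with a del Pezzo surface.
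\end{abstract}

\maketitle

\section{Introduction}

\noindent Let $X$ be an $n$-dimensional complex Fano manifold. A \textit{Fano conic bundle} is a contraction $f\colon X\to Y$ onto a projective manifold, all of whose fibers are plane conics. We write $r:=\rho_X-\rho_Y$ for the difference of the Picard numbers, and call $f$ \textit{elementary} when $r=1$.

These morphisms are a main tool in Mori and Mukai's classification of Fano 3-folds \cite{MM83,MM85}. In higher dimension, Wi\'sniewski \cite[\S4]{WIS} found that $Y$ need not be Fano, and Romano showed that the non-elementary case is very restricted. We give a short proof of her result. Item (4) below is the additional content of its stronger form.

\begin{thm}[\cite{ROM}, Theorems 1.1 and 4.2]\label{main}
Every Fano conic bundle $f\colon X\to Y$ has $r\leq 8$, and the following hold.
\begin{enumerate}[(1)]
\item If $r\geq 4$, there are a Fano manifold $T$ of dimension $n-2$ and a conic bundle $\phi\colon S\to\PP^1$ on a del Pezzo surface such that $X\cong S\times T$, $Y\cong\PP^1\times T$ and $f=\phi\times\mathrm{id}_T$. In particular $Y$ is Fano.
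\item If $r=3$, all fibers of $f$ are reduced, $Y$ is Fano, and $Y$ has a smooth $\PP^1$-fibration onto a Fano manifold.
\item If $r=2$ and $Y$ is not Fano, then $\rho_Y\geq 3$ and $Y$ has a smooth $\PP^1$-fibration onto a projective manifold.
\item Let $f=g\circ h$, with $h\colon X\to X'$ a birational morphism and $g\colon X'\to Y$ an elementary conic bundle. If $r=3$, then $g$ is smooth. If $r=2$ and $g$ is not smooth, then $Y$ has a smooth $\PP^1$-fibration onto a projective manifold.
\end{enumerate}
\end{thm}

The proof in \cite{ROM} depends, in each of its cases, on Casagrande's theorem that a Fano manifold with Lefschetz defect $\delta_X\geq 4$ is a product, whose proof takes up most of \cite{CAS12}. For $r=2,3$ it then runs a Minimal Model Program (MMP) on $X$, and finds by a case analysis an auxiliary $\PP^1$-bundle in $X$ that dominates $Y$. Fano manifolds with $\delta_X=2,3$ are described in more detail in \cite{CAS14,CRS,CAS26}, which also build on \cite{CAS12}.

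We use none of these structure results. Instead we count the connected components of the \textit{discriminant divisor} $\Delta\subset Y$, the locus of singular fibers. At least $r-1$ of them are smooth, and Theorem \ref{main} follows quickly from the next statement, which has no hypothesis on $r$.

\begin{thm}\label{components}
Let $f\colon X\to Y$ be a Fano conic bundle whose discriminant $\Delta$ has $k$ connected components.
\begin{enumerate}[(1)]
\item If $k\geq 2$, there is a smooth $\PP^1$-fibration $\xi\colon Y\to T$ onto a projective manifold, and $\xi$ is finite on $\Delta$.
\item If $k\geq 3$, then $X\cong S\times T$, $Y\cong\PP^1\times T$ and $f=\phi\times\mathrm{id}_T$, where $\phi\colon S\to\PP^1$ is a conic bundle on a del Pezzo surface with $\rho_S=k+2$.
\end{enumerate}
\end{thm}

The strategy is as follows. The key observation is that
\begin{equation}\label{key}
-K_Y\cdot C\geq 2\quad\text{for every rational curve $C\not\subset\Delta$ that meets $\Delta$.}
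\end{equation}
This is a computation with a rank $3$ bundle on $\PP^1$. When $Y$ is a surface it is a property of $(-1)$-curves known to Mori and Mukai \cite{MM83,MM85}. Now write $\Delta=D\sqcup D'$ and run an MMP for $-D$ on $Y$ until it first touches $D'$. The contraction reached at that moment has fibers of dimension at most one. By \eqref{key}, it must be the first contraction of the program, and a smooth $\PP^1$-fibration. The technique of running an MMP for $-D$ and comparing anticanonical degrees is Casagrande's \cite[\S3]{CAS09}. Our model is \cite[Theorem 1.2]{CAS12} on Fano manifolds of pseudo-index at least $2$, with \eqref{key} in place of the hypothesis on the pseudo-index.

When $k\geq 3$, the product structure comes from projective geometry. Three disjoint sections trivialize a family of lines, four sections in general position trivialize a family of planes, and a morphism from a projective variety to an affine space is constant.

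Section 2 recalls the general facts that we need on conic bundles and on the MMP. Section 3 bounds $r$ in terms of $\Delta$ and proves \eqref{key}. Both theorems are proved in Section 4, and Section 5 shows that the hypotheses of Theorem \ref{components} are sharp.

\section{Notation and Preliminaries}

\subsection{Notations and Conventions}
Varieties are complex and projective, a manifold is a smooth variety, and curves are irreducible. A \textit{contraction} is a surjective morphism with connected fibers between normal varieties. It is \textit{$K$-negative} if the anticanonical divisor is relatively ample. A \textit{smooth $\PP^1$-fibration} is a smooth morphism with fiber $\PP^1$. The source and target of a conic bundle are assumed smooth.

We write $\mathcal{N}^1(X)$ and $\mathcal{N}_1(X)$ for the real vector spaces of numerical classes of divisors and of one-cycles, and $\NE(X)\subset\mathcal{N}_1(X)$ for the cone spanned by curves. For an extremal ray $R$, $\Lo(R)$ is the union of the curves with class in $R$. For the language of the MMP we follow \cite{KM}.

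\subsection{Preliminaries on conic bundles}
The material here is classical, see \cite[Chapter I]{B} and \cite[\S1]{SARK}. A conic bundle $f\colon X\to Y$ is flat, $\EE:=f_*\OO_X(-K_X)$ is a vector bundle of rank $3$, and $X$ embeds in the bundle $\PP(\EE)$ of rank one quotients. The tautological class $L$ restricts to $-K_X$. The image of $X$ is defined by a quadratic form $q\in H^0(Y,S^2\EE\otimes M)$ on $\EE^\vee$, for some line bundle $M$.

The discriminant is the divisor $\Delta=\{\det q=0\}$, of class $2\det\EE+3M$. Adjunction gives the first of the following relations, and hence the second:
\begin{equation}\label{classes}
\det\EE+M\sim -K_Y,\qquad \det\EE\sim-3K_Y-\Delta.
\end{equation}

\begin{lemma}\label{local}
The divisor $\Delta$ is reduced and has multiplicity at most $2$ at every point. The fiber over a smooth point of $\Delta$ is a pair of distinct lines, and the fiber over a singular point is a double line.
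\end{lemma}

\begin{proof}
Work analytically near $y\in\Delta$. If $q$ has rank $2$ at $y$, we can write
\begin{equation}\label{node}
q=x_0^2+x_1^2+u\,x_2^2,\qquad \Delta=\{u=0\},
\end{equation}
and $du\neq0$ because $X$ is smooth. If $q$ has rank $1$, we can write $q=x_0^2+u x_1^2+2v x_1x_2+w x_2^2$ with $u,v,w$ vanishing at $y$. Since $X$ is smooth, the binary forms $(\partial u)x_1^2+2(\partial v)x_1x_2+(\partial w)x_2^2$, for $\partial\in T_yY$, have no common zero in $\PP^1$. So they span at least a pencil, and the general one has distinct roots. Hence double lines occur in codimension at least $2$, and $uw-v^2$ has multiplicity exactly $2$ at $y$.
\end{proof}

\begin{thm}[Ando, Wi\'sniewski; see \cite{AW}, Theorem 4.1]\label{ando}
Let $\varphi\colon V\to W$ be a non-trivial $K$-negative contraction of a manifold, with fibers of dimension at most one. Then $W$ is smooth, and $\varphi$ is either a conic bundle or the blow-up of disjoint smooth subvarieties of codimension $2$.
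\end{thm}

\subsection{Preliminaries on the MMP}
We use the MMP with scaling in the following form. An index $i$ on a divisor denotes its transform in $Y_i$.

\begin{thm}[\cite{BCHM}, Corollaries 1.3.3 and 1.4.2]\label{mmp}
Let $(Y,B)$ be a $\Q$-factorial klt pair with $B$ big and $K_Y+B$ not pseudo-effective, and let $H$ be ample. There are a sequence of $\Q$-factorial varieties
\[
Y=Y_0\stackrel{\sigma_0}{\dashrightarrow}Y_1\dashrightarrow\cdots\stackrel{\sigma_{m-1}}{\dashrightarrow}Y_m
\]
and extremal rays $R_i$ of $Y_i$, for $0\leq i\leq m$, with $(K_{Y_i}+B_i)\cdot R_i<0$ and $H_i\cdot R_i>0$. For $i<m$ the map $\sigma_i$ is the divisorial contraction or the flip of $R_i$, and the contraction of $R_m$ is of fiber type.
\end{thm}

The next two lemmas bound anticanonical degrees from below and from above. The first is stated for Fano manifolds in \cite[Lemma 3.8]{CAS09}.

\begin{lemma}\label{lower}
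In Theorem \ref{mmp}, suppose that $Y$ is smooth and that $K_{Y_i}\cdot R_i<0$ for all $i<j$. Let $U\subseteq Y_j$ be the open set on which $\sigma_{j-1}^{-1},\dots,\sigma_0^{-1}$ are successively local isomorphisms. Then $Y_j$ is terminal. If $C\subset Y_j$ is a curve meeting $U$, with transform $C_0\subset Y$, then
\[
-K_{Y_j}\cdot C\geq -K_Y\cdot C_0,
\]
and equality implies $C\subset U$.
\end{lemma}

\begin{proof}
By \cite[Lemma 3.38]{KM}, a $K$-negative step does not decrease any discrepancy, and it increases that of every divisor centered in the modified locus. In particular $Y_j$ is terminal. Take a common resolution $\alpha\colon V\to Y$, $\alpha'\colon V\to Y_j$ such that $\alpha'$ is an isomorphism over $U$ and the preimage of $Y_j\setminus U$ is a divisor. Then $\alpha^*K_Y-\alpha'^*K_{Y_j}$ is effective, and its support is exactly this preimage. Now intersect with the transform of $C$.
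\end{proof}

\begin{lemma}\label{upper}
Let $\xi\colon Z\to T$ be an elementary $K$-negative contraction of a terminal variety, with fibers of dimension at most one. Every contracted curve $C\not\subset\Sing Z$ is rational and has $-K_Z\cdot C\leq 2$. If $\xi$ is birational, then $-K_Z\cdot C\leq1$.
\end{lemma}

\begin{proof}
The birational case is \cite[Lemma 1.1]{ISHII}. If $\xi$ is of fiber type, a general fiber avoids $\Sing Z$, so it is a smooth rational curve of anticanonical degree $2$. Choose $z\in C$ on no other component of its fiber. General fibers specialize to an effective one-cycle through $z$ that is contracted by $\xi$. This cycle contains $C$, and all its components are rational curves of positive anticanonical degree.
\end{proof}

\section{The discriminant divisor and curves on the target}

\noindent From now on $f\colon X\to Y$ is a Fano conic bundle, and $k$ is the number of connected components of $\Delta$.

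Let $A\subset Y$ be a prime divisor. Every component of $f^*A$ dominates $A$, and the general fiber over $A$ is reduced. So either $f^*A$ is prime, or $A\subseteq\Delta$ and $f^*A=E+\hat E$, where each of the prime divisors $E,\hat E$ contains exactly one line of the general fiber over $A$. In the second case we call $A$ \textit{split}. Let $s$ be the number of split divisors.

The following lemma is contained in \cite[\S3]{ROM}, where it comes from a factorization of $f$ into elementary contractions. We give a direct proof.

\begin{lemma}\label{split}
\begin{enumerate}[(1)]
\item A split divisor is a smooth connected component of $\Delta$.
\item We have $r-1\leq s\leq k$.
\item If $f=g\circ h$ as in Theorem \ref{main} (4) and $g$ is not smooth, then $k\geq r$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $e+\hat e$ be a general fiber over $A$, with $e\subset E$. The divisor $\hat E$ has degree zero on the fibers of $f$, and it meets $e$ without containing it. Thus
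\begin{equation}\label{signs}
\hat E\cdot e>0>\hat E\cdot\hat e.
\end{equation}
If a fiber over $A$ were a double line $2\ell$, the line $e$ would specialize to $\ell$, giving $\hat E\cdot e=\hat E\cdot\ell=0$. So $\Delta$ is smooth at every point of $A$, by Lemma \ref{local}.

(2) A divisor of degree zero on the generic fiber of $f$, which is a smooth conic, is principal there. Hence $\mathcal{N}^1(X)$ is spanned by $K_X$ and the prime divisors that do not dominate $Y$. It is therefore spanned by $K_X$, $f^*\mathcal{N}^1(Y)$ and one divisor $E$ for each split $A$. This gives $r\leq s+1$, and $s\leq k$ follows from (1).

(3) Let $A$ be an irreducible component of the discriminant of $g$. The general fiber of $g$ over $A$ is reducible, hence so is that of $f$, and $A\subseteq\Delta$. As $g$ is elementary, \eqref{signs} shows that $A$ is not split for $g$, so $g^{-1}(A)$ is irreducible. If $A$ were split for $f$, then $g^{-1}(A)$ would equal $h(E)$ or $h(\hat E)$, and its general fiber over $A$ would be irreducible. So $A$ is not split, and $k\geq s+1\geq r$.
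\end{proof}

The intersection formula in (1) below is due to Mori and Mukai for 3-folds \cite[Proposition 6.2]{MM83}, and (2) is a version of \cite[Proposition 4.3]{WIS}. Part (3) is \eqref{key}.

\begin{proposition}\label{curves}
\begin{enumerate}[(1)]
\item The divisor $H:=-4K_Y-\Delta$ is ample.
\item If $Y$ is not Fano, there is a curve $C\subseteq\Sing\Delta$ with $K_Y\cdot C\geq0$. Every curve $C\not\subseteq\Sing\Delta$ has $K_Y\cdot C<0$.
\item If a rational curve $C\not\subset\Delta$ meets $\Delta$, then $-K_Y\cdot C\geq2$.
\end{enumerate}
\end{proposition}

\begin{proof}
By the Cone Theorem for $X$, the cone $\NE(Y)=f_*\NE(X)$ is spanned by finitely many curves. So a divisor on $Y$ is ample as soon as it is positive on every curve.

Let $\nu\colon\Gamma\to C$ be the normalization of a curve $C\subset Y$. Consider the surface
\[
W:=X\times_Y\Gamma\subset\PP(\nu^*\EE),\qquad W\equiv 2L+(M\cdot C)F,
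\]
where $F$ is a fiber of $\PP(\nu^*\EE)\to\Gamma$. Since $W\to X$ is finite, $L$ is ample on $W$.

\smallskip
(1) By \eqref{classes} we have $H\cdot C=(2\det\EE+M)\cdot C=L^2\cdot W>0$.

\smallskip
(2) It suffices to prove the second assertion. If $C\not\subset\Delta$, then $-4K_Y\cdot C=(H+\Delta)\cdot C>0$. If $C\subseteq\Delta$, then $\nu^*q$ has generic rank $2$, and its kernel is a line subbundle $N\subset\nu^*\EE^\vee$. This subbundle defines a lift $\Gamma\to X$ of $\nu$ under which $K_X$ pulls back to $N$, so $\deg N<0$. The determinant of the form induced on $\nu^*\EE^\vee/N$ is a non-zero section of $(N\otimes\nu^*(\det\EE\otimes M))^{\otimes2}$. By \eqref{classes} we get $-K_Y\cdot C\geq-\deg N>0$.

\smallskip
(3) By (2), we only have to exclude $-K_Y\cdot C=1$. In that case write $\nu^*\EE=\OO(a)\oplus\OO(b)\oplus\OO(c)$ with $a\leq b\leq c$. By \eqref{classes},
\[
a+b+c=3-\Delta\cdot C\leq2,\qquad M\cdot C=1-a-b-c.
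\]
In particular $a\leq0$. The section $\Sigma=\PP(\OO(a))$ has $L\cdot\Sigma=a\leq0$, so it is not contained in $W$. The surface $\Pi=\PP(\OO(a)\oplus\OO(b))$ cuts a non-zero effective one-cycle on $W$, because the general fiber of $W\to\Gamma$ is a smooth conic. Therefore
\[
0\leq W\cdot\Sigma=1+a-b-c,\qquad 0<L\cdot W\cdot\Pi=1+a+b-c.
\]
The second inequality gives $c\leq a+b\leq b\leq c$, so $a=0$ and $b=c\geq 0$. The first then gives $b=c=0$. Thus $W\subset\PP^2\times\PP^1$ has bidegree $(2,1)$, that is, it is a pencil of conics. A base point $p$ of the pencil yields a curve $\{p\}\times\PP^1\subset W$ of $L$-degree zero, a contradiction.
\end{proof}

\section{Main Theorem on non-elementary Fano conic bundles}

\begin{proof}[\textbf{Proof of Theorem \ref{components} (1)}]
Write $\Delta=D+D'$, with $D$ and $D'$ non-zero, effective and disjoint. Take a smooth $H'\in|lH|$ for some $l\gg0$, and set $B:=\frac14(D'+\frac1lH')$. By Lemma \ref{local}, $B$ has multiplicity less than $1$ at every point, so $(Y,B)$ is klt \cite[Proposition 9.5.13]{LAZ}. Moreover $B$ is big and $K_Y+B\sim_{\Q}-\frac14D$. Hence Theorem \ref{mmp} gives an MMP whose rays satisfy
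\[
D_i\cdot R_i>0\quad\text{and}\quad H_i\cdot R_i>0\qquad(0\leq i\leq m).
\]

\noindent\textit{\textbf{Step 1}: There is an index $j$ such that $D'_j\cdot R_j>0$, the maps $\sigma_0,\dots,\sigma_{j-1}$ are isomorphisms near the transforms of $D'$, and $K_{Y_i}\cdot R_i<0$ for all $i\leq j$.}

\smallskip
Suppose that $\sigma_0,\dots,\sigma_{i-1}$ are isomorphisms near the transforms of $D'$, an empty condition for $i=0$. Then $D_i\cap D'_i=\emptyset$. A curve in $R_i$ meets $D_i$, so it is not contained in $D'_i$. Thus $D'_i\cdot R_i\geq0$, and
\[
-4K_{Y_i}\cdot R_i=(H_i+D_i+D'_i)\cdot R_i>0.
\]
If $D'_i\cdot R_i>0$, take $j=i$. Otherwise $\Lo(R_i)$ is disjoint from $D'_i$. Then $i<m$, the map $\sigma_i$ is an isomorphism near $D'_i$, and we pass to $i+1$.

\medskip
\noindent\textit{\textbf{Step 2}: We have $j=0$, and the contraction $\xi\colon Y_j\to T$ of $R_j$ is the required fibration.}

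\smallskip
Every contracted curve $C$ meets both of the disjoint divisors $D_j$ and $D'_j$, so it lies in neither. A fiber of dimension at least $2$ would contain a curve of $D_j$, so all fibers have dimension at most one.

The open set $U$ of Lemma \ref{lower} is smooth and contains $D'_j$. Hence $C$ meets $U$, and $C$ is rational by Lemma \ref{upper}. Its transform $C_0\subset Y$ meets $D'$ and is not contained in $\Delta$. Proposition \ref{curves} (3) and Lemmas \ref{lower} and \ref{upper} now give
\[
2\leq-K_Y\cdot C_0\leq-K_{Y_j}\cdot C\leq2.
\]
So equality holds throughout. By Lemma \ref{upper}, $\xi$ is of fiber type, and by Lemma \ref{lower}, every contracted curve lies in $U$. These curves cover $Y_j$, so $U=Y_j$. Since no $\sigma_i$ is an isomorphism, $j=0$.

By Theorem \ref{ando}, $T$ is smooth and $\xi\colon Y\to T$ is a conic bundle. It contracts no curve of anticanonical degree $1$, so it is smooth. It contracts no curve of $\Delta$, so it is finite on $\Delta$.
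\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{components} (2)}]
Set $\pi:=\xi\circ f\colon X\to T$. The Fano manifold $X$ is simply connected and $\pi$ has connected fibers, so every finite \'etale cover of $T$ is trivial. For statements similar to Step 1, see \cite[3.3.16]{CAS12} and \cite[\S2.2]{CAS26}.

\medskip
\noindent\textit{\textbf{Step 1}: $Y\cong\PP^1\times T$ over $T$, with $\Delta=\{p_1,\dots,p_k\}\times T$.}

\smallskip
Let $d$ be the degree of the finite morphism $\Delta\to T$. Let $\tilde T$ be the normalization of $T$ in a finite Galois extension of $\mathbb{C}(T)$ containing the function fields of all irreducible components of $\Delta$. The preimage of $\Delta$ in $\tilde Y:=Y\times_T\tilde T$ is then a union of $d$ distinct sections.

Choose three of them lying over three different connected components of $\Delta$. They are pairwise disjoint, so there is an isomorphism $\tilde Y\cong\PP^1\times\tilde T$ that makes them the constant sections $0,1,\infty$. Each remaining section misses one of these three. It is thus given by a morphism from $\tilde T$ to an affine line, and is constant.

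It follows that $\Delta$ meets every fiber of $\xi$ in $d$ distinct points. So $\Delta\to T$ is \'etale, and $\Delta$ is a disjoint union of sections. The previous paragraph now applies with $\tilde T=T$.

\medskip
\noindent\textit{\textbf{Step 2}: $X\cong S\times T$ over $T$, where $S$ is a del Pezzo surface with $\rho_S=k+2$.}

\smallskip
By Step 1, $\Delta$ is smooth, and the function $u$ in \eqref{node} restricts to a local coordinate on the fibers of $\xi$. Hence $\pi$ is smooth. By adjunction each fiber $X_t$ is a del Pezzo surface. It has a conic bundle with $k$ singular fibers, so $\rho_{X_t}=k+2\geq5$.

The relative Hilbert scheme of $(-1)$-curves in the fibers of $\pi$ is \'etale over $T$, because $\OO_{\PP^1}(-1)$ has no cohomology. It is finite over $T$, because all the surfaces $X_t$ have the same number of $(-1)$-curves. So it is a trivial cover. In other words, each $(-1)$-curve of one fiber extends to a divisor of $X$ that cuts a $(-1)$-curve on every fiber. The intersection numbers of these curves do not depend on the fiber.

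Write one fiber as the blow-up of $\PP^2$ at $k+1$ points. Extend the exceptional curves to divisors $G_1,\dots,G_{k+1}$, and the transform of the line through the first two points to a divisor $G$. On every $X_t$ the curves $G_i\cap X_t$ are disjoint, and contracting them gives a plane. The line bundle $\mathcal{L}:=\OO_X(G+G_1+G_2)$ restricts to the pull-back of $\OO_{\PP^2}(1)$. So $\pi_*\mathcal{L}$ is a vector bundle of rank $3$, and $\mathcal{L}$ defines a morphism
\[
\beta\colon X\longrightarrow P:=\PP(\pi_*\mathcal{L})
\]
over $T$ which is this contraction on each fiber. By Theorem \ref{ando}, $\beta$ is the blow-up of the $k+1\geq4$ disjoint sections $\beta(G_i)$.

No three of these sections are collinear in any fiber of $P$, since $X_t$ is del Pezzo. So the first four form a projective frame, and they determine an isomorphism $P\cong\PP^2\times T$ that makes them constant. Each remaining section misses the line through the first two. It is thus given by a morphism from $T$ to an affine plane, and is constant. Hence $X\cong S\times T$.

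\medskip
\noindent\textit{\textbf{Step 3}: $f$ is a product.}

\smallskip
Write $f(x,t)=(\phi(x,t),t)$. The singular fibers of $\phi(\cdot,t)\colon S\to\PP^1$ consist of $(-1)$-curves. So if $x\in S$ lies on no $(-1)$-curve, the morphism $\phi(x,\cdot)\colon T\to\PP^1$ misses $p_1$, and is constant. Such points $x$ are dense in $S$, hence $\phi$ does not depend on $t$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{main}}]
Recall that $r-1\leq s\leq k$ by Lemma \ref{split} (2). If $k\geq3$, Theorem \ref{components} (2) gives $r=\rho_S-1=k+1$, so that $4\leq r\leq8$, and $T$ is Fano because $S\times T$ is. As $r\geq4$ implies $k\geq3$, this proves (1) and the bound $r\leq8$.

Let $r=3$. By the above $k\leq2$, hence $k=s=2$. By Lemma \ref{split} (1), $\Delta$ is smooth. So the fibers of $f$ are reduced, and $Y$ is Fano by Proposition \ref{curves} (2). The morphism $\xi\colon Y\to T$ of Theorem \ref{components} (1) is then a Fano conic bundle with empty discriminant, and $T$ is Fano by the same proposition. This proves (2).

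Let $r=2$ with $Y$ not Fano, and let $A$ be a split divisor. By Proposition \ref{curves} (2) there is a curve $C\subseteq\Sing\Delta$ with $K_Y\cdot C\geq0$. It lies in a connected component $D\neq A$ of $\Delta$, so $k\geq2$ and Theorem \ref{components} (1) gives the fibration. Take a curve $C'\subseteq D$ through a smooth point of $\Delta$. Then $K_Y\cdot C'<0$, so the classes of $C$ and $C'$ are not proportional. Both lie in the hyperplane of $\mathcal{N}_1(Y)$ orthogonal to $A$, hence $\rho_Y\geq3$. This proves (3).

Finally, if $g$ is not smooth, then $k\geq r$ by Lemma \ref{split} (3). For $r=3$ this contradicts $k=2$. For $r=2$ it allows us to apply Theorem \ref{components} (1). This proves (4).
\end{proof}

\section{Related results and Examples}

\subsection{The number of connected components}
By Theorem \ref{components} (2), the discriminant of a Fano conic bundle has at most $7$ connected components. Equality holds for a conic bundle on a del Pezzo surface of degree $1$.

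\subsection{Examples with $k=1$ and $k=2$}
Neither hypothesis in Theorem \ref{components} can be weakened. The blow-up of $\PP^2\times\PP^1$ along a line in a plane $\PP^2\times\{p\}$ is a Fano conic bundle over $\PP^2$ with $k=1$ and $r=2$, and its target has no $\PP^1$-fibration. The Mori--Mukai 3-fold recalled in \cite[\S5.1]{ROM} has a conic bundle onto $\mathbb{F}_1$ with $r=3$, hence $k=2$, and it is not a product.

\end{document}
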